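\documentclass[oneside,reqno,11pt]{amsart}

\usepackage[top=1in, bottom=1.1in, left=1.2in, right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Poincar\'e series of general points in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coordinate ring of $s$ very general points in $\PP^n$ is Koszul for $s\le 1+n+n^2/4$ and Golod for $s\ge\binom{n+2}{2}$, so its Poincar\'e series is rational in these two ranges. We prove rationality throughout the range in between, which contains about $n^2/4$ values of $s$, with fewer than $n/2$ possible exceptions. More precisely, for $s\ge n+\lfloor (n+1)^2/4\rfloor$ general points, the Poincar\'e series of all finitely generated graded modules are rational with a common denominator. The reason is that the Lie superalgebra Koszul dual to the points is finite dimensional. We deduce this from a finiteness criterion for sums of two centralizers, applied to degenerations of the points.
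\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Poincar\'e series of a module $M$ over a graded or local ring $R$ is the generating function $P^R_M(t)$ of the ranks in its minimal free resolution. Serre and Kaplansky asked whether the Poincar\'e series of the residue field is always a rational function. Anick \cite{An} showed that it is not, even when the cube of the maximal ideal vanishes. One then wants to know whether rationality holds for the \emph{general} member of a natural family of rings. This is not a formal matter, since rationality depends on infinitely many Betti numbers at once. Positive answers were obtained for large classes of compressed Artinian rings by Rossi--\c{S}ega \cite{RS} and Kustin--\c{S}ega--Vraciu \cite{KSV}.

We study the question for the homogeneous coordinate ring $R_X$ of a general set $X$ of $s$ points in $\PP^n$. The answer is known at both ends. Conca, Trung and Valla \cite{CTV} proved that, for very general $X$, the ring $R_X$ is Koszul if and only if $s\le 1+n+n^2/4$. In that case $P^{R_X}_\C(t)=1/H_{R_X}(-t)$, where $H$ is the Hilbert series. If $s\ge\binom{n+2}{2}$, then $X$ lies on no quadric and $R_X$ is a Golod ring for degree reasons (see \ref{subsec:golod}). Between the two bounds there are roughly $n^2/4$ values of $s$. For these, an Artinian reduction of $R_X$ is a non-Koszul ring with $\m^3=0$, which is the class of rings where Anick's examples are found. We know of no general rationality result in this middle range.

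The main theorem covers the middle range except for a short interval at its lower end.

\begin{thm}[Proposition \ref{prop:reduction} and Theorem \ref{thm:finite}]\label{thm:main}
Let $X$ be a general set of $s$ points in $\PP^n$, where
\begin{equation}\label{eqn:bound}
s\ \ge\ n+\left\lfloor \frac{(n+1)^2}{4}\right\rfloor .
\end{equation}
Then there is a polynomial $d(t)\in\Z[t]$ with $d(0)=1$ such that $d(t)P^{R_X}_M(t)\in\Z[t]$ for every finitely generated graded $R_X$-module $M$.
\end{thm}

Together with \cite{CTV}, this gives the following.

\begin{cor}\label{cor:window}
For a very general set $X$ of $s$ points in $\PP^n$, the series $P^{R_X}_\C(t)$ is rational, except possibly when
\begin{equation}\label{eqn:window}
n+2+\left\lfloor \frac{n^2}{4}\right\rfloor\ \le\ s\ \le\ n-1+\left\lfloor \frac{(n+1)^2}{4}\right\rfloor .
\end{equation}
\end{cor}

The interval \eqref{eqn:window} is empty for $n\le4$, and contains $\lceil n/2\rceil-2$ integers for $n\ge5$. We do not decide rationality for these values of $s$, so for $n\geq 5$ the result falls short of a complete answer.

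The first half of the paper reduces Theorem \ref{thm:main} to a statement about Koszul duals, by a method of L\"ofwall \cite{Lo}. Write $\PP^n=\PP(V)$, and lift the points to vectors $p_1,\dots,p_s\in V$. The quadratic dual of $R_X$ is the enveloping algebra of the Lie superalgebra
\begin{equation}\label{eqn:LX}
L(X)=\F(V)\big/\big([p_1,p_1],\dots,[p_s,p_s]\big),
\end{equation}
where $\F(V)$ is the free Lie superalgebra on $V$, placed in degree one. Thus $L(X)$ is generated by $s$ odd elements of square zero, subject only to their linear dependencies. In the second half we prove the following statement, which is the core of the paper.

\begin{thm}[Theorem \ref{thm:finite}]\label{thm:lieintro}
If $X$ is general and $s$ satisfies \eqref{eqn:bound}, then $L(X)$ is finite dimensional.
\end{thm}

For $n\ge3$ and $s\le1+n+n^2/4$, the algebra $L(X)$ is infinite dimensional for every $X$ (Proposition \ref{prop:lower}). Hence Theorem \ref{thm:lieintro} locates the transition to within $n/2$, and exactly for $n=3,4$.

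The closest earlier work is that of Fr\"oberg and L\"ofwall \cite{FL}, who applied Koszul dual Lie algebras to generic quadrics and generic points, and proposed conjectural Hilbert series for generic quadratic Lie superalgebras. Finite dimensional algebras with $n$ generators and $n^2/4+O(n)$ quadratic relations were constructed by Wisliceny \cite{Wi} in the Lie case, and Iyudu and Shkarin \cite{IS} sharpened the count for associative algebras. Our induction on the number of generators is in the spirit of these constructions. However, a result on generic quadratic relations does not apply to points. When $s$ is close to $n^2/4$, sets of points depend on $O(n^3)$ parameters, whereas algebras with the Hilbert function of their Artinian reductions depend on about $n^4/16$ parameters. The relations in \eqref{eqn:LX} are therefore very special, and every degeneration has to be made through configurations of points.

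The tool which allows this is an elementary criterion (Proposition \ref{prop:criterion}). Suppose that $a$ and $b$ are commuting elements of a graded Lie superalgebra $L$, and that $L$ is the sum of their centralizers. Then $L$ is finite dimensional as soon as its quotients by $a$ and by $b$ are. Colliding points produce commuting elements, and taking the quotient by $a$ amounts to projecting from $a$. We find a degenerate configuration to which the criterion applies and whose two projections are general enough for an induction on $n$.

It remains to treat the interval \eqref{eqn:window}, where we expect $L(X)$ to be finite dimensional as well. It would also be interesting to find the dimensions of the graded pieces of $L(X)$. By Remark \ref{rmk:formula}, they determine the Poincar\'e series in the middle range.

\begin{center}
{\bf Notations}
\end{center}

We work over $\C$. A property holds for \emph{general} parameters if it holds on a nonempty Zariski open set, and for \emph{very general} parameters if it holds on a countable intersection of such sets. We put
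\[
P^R_M(t)=\sum_i\dim\Tor^R_i(M,\C)\,t^i,\qquad H_M(t)=\sum_i\dim M_i\,t^i .
\]
All Lie superalgebras are positively graded, with parity equal to the degree modulo two. The ideal generated by an element $a$ is written $(a)$. The degree two part of $\F(V)$ is identified with the space $S^2V$ of symmetric tensors. For a finite list $\bq$ of elements of $S^2V$, we write $L(V,\bq)=\F(V)/(\bq)$.

\section{Poincar\'e series and Koszul duals}

We explain here why the finite dimensionality of $L(X)$ implies rationality. The arguments of this section are variants of those in \cite{Lo}.

\subsection{Quadratic duals}

Let $R=\Sym(V^*)/I$, where $I$ is a homogeneous ideal containing no linear forms. Set $L(R)=\F(V)/(I_2^\perp)$, where $I_2^\perp\subset S^2V$ is the annihilator of the quadrics in $I$. The quadratic dual $R^!$ is the enveloping algebra $U(L(R))$. If $X$ spans $\PP(V)$, then the annihilator of the quadrics through $X$ is spanned by the tensors $p_i\otimes p_i$, so $L(R_X)=L(X)$.

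We use three standard facts.
\begin{enumerate}
\item[(i)] By the Poincar\'e--Birkhoff--Witt theorem, a Lie superalgebra $L$ with $e_i=\dim L_i$ satisfies
\begin{equation}\label{eqn:pbw}
H_{U(L)}(t)=\frac{E(t)}{D(t)},\qquad E(t)=\prod_{i\text{ odd}}(1+t^i)^{e_i},\quad D(t)=\prod_{i\text{ even}}(1-t^i)^{e_i}.
\end{equation}
The series determines the exponents $e_i$, by induction on $i$.
\item[(ii)] One has $\dim R^!_i=\dim\Tor^R_i(\C,\C)_i$ \cite{Lo}; see also \cite[Chapter 1]{PP}.
\item[(iii)] If $\ell\in R_1$ is a nonzerodivisor and $A=R/\ell R$, then the series $\sum\dim\Tor_i(\C,\C)_j\,t^iu^j$ for $R$ is $1+tu$ times the one for $A$. This is the graded form of \cite[Proposition 3.3.5]{Av}.
\end{enumerate}
In the situation of (iii), it follows that $H_{R^!}=(1+t)H_{A^!}$. Therefore
\begin{equation}\label{eqn:samedims}
\dim L(A)_i=\dim L(R)_i\qquad\text{for all }i\ge2 .
\end{equation}

\subsection{Rings with $\m^3=0$}

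Let $A=\C\oplus A_1\oplus A_2$ be a commutative algebra generated by $A_1$, with $\dim A_1=n$ and $\dim A_2=q$. Write $\m=A_1\oplus A_2$.

\begin{prop}\label{prop:short}
Suppose that $L(A)$ is finite dimensional. Define $D$ and $E$ by \eqref{eqn:pbw} for $L=L(A)$, and put
\begin{equation}\label{eqn:d}
d(t)=\frac{(1+t)D(t)-(1-nt+qt^2)E(t)}{t}.
\end{equation}
Then $d(t)$ is a polynomial with $d(0)=1$, and $d(t)P^A_M(t)\in\Z[t]$ for every finitely generated graded $A$-module $M$. Moreover, $P^A_\C=E/d$.
\end{prop}

\begin{proof}
Since $D=1+O(t^2)$ and $E=1+nt+O(t^2)$, the first assertion is clear.

Let $\mathrm{Rel}$ be the kernel of $A_1\otimes A_1\to A_2$, and let
\[
C_i=(A^!_i)^*=\bigcap_{j}A_1^{\otimes j}\otimes\mathrm{Rel}\otimes A_1^{\otimes(i-2-j)}\ \subset\ A_1^{\otimes i},
\]
so that $C_0=\C$ and $C_1=A_1$. Consider the Koszul complex $K$ with $K_i=A\otimes C_i$. Its differential multiplies the first tensor factor of $C_i$ into $A$. In internal degree $j\ge1$, it reads
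\[
0\longrightarrow C_j\longrightarrow A_1\otimes C_{j-1}\longrightarrow A_2\otimes C_{j-2}\longrightarrow0 .
\]
This sequence is exact at $C_j$ and at $A_1\otimes C_{j-1}$, by the definition of $C_j$. Choose a complement $W_i$ to the boundaries in $A_2\otimes C_i$. Then $W=\bigoplus W_i$ is a subcomplex of $K$ with zero differential, it is annihilated by $\m$, and it maps quasi-isomorphically to the kernel of the augmentation $K\to\C$. Taking Euler characteristics, we find that $w(t)=\sum\dim W_i\,t^i$ satisfies
\begin{equation}\label{eqn:w}
t^2w(t)=(1-nt+qt^2)\,\frac{E(t)}{D(t)}-1,\qquad\text{and hence}\qquad 1-tw(t)=\frac{d(t)}{D(t)} .
\end{equation}

Assume first that $M=M_0\oplus M_1$. Tensoring with $M$ gives an exact triangle
\[
M\otimes^{\mathbf L}_AW\longrightarrow M\otimes_AK\longrightarrow M\otimes^{\mathbf L}_A\C .
\]
Let the \emph{weight} of a homogeneous element be its internal degree minus its homological degree. The homology of the first term is $\Tor^A(M,\C)\otimes W$, which lies in weights $\ge2$. The second term lies in weights $0$ and $1$. So the first map vanishes on homology, and the long exact sequence yields
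\[
P^A_M(t)=h(t)+t\,w(t)P^A_M(t),\qquad h(t)=\sum_i\dim H_i(M\otimes_AK)\,t^i .
\]
By \eqref{eqn:w}, this means $d\,P^A_M=D\,h$. For $M=\C$ we have $h=E/D$, which gives the last assertion.

The graded dual of $M\otimes_AK$ is a two-term complex $M_1^*\otimes A^!\to M_0^*\otimes A^!$ of finitely generated free right $A^!$-modules. Up to a shift of grading, $h$ is the sum of the Hilbert series of its kernel and cokernel. The Poincar\'e--Birkhoff--Witt filtration on $A^!=U(L(A))$ has an associated graded algebra which is finite over the polynomial ring on the even part of $L(A)$. Hence $A^!$ is Noetherian. By the Hilbert--Serre theorem, the Hilbert series of any finitely generated graded $A^!$-module becomes a Laurent polynomial after multiplication by $D$. Thus $Dh\in\Z[t]$.

Finally, let $M$ be arbitrary, and let $M'$ be its first syzygy in a minimal resolution. Then $\m^2M'=0$. If $G_j$ is a complement to $(\m M')_j$ in $M'_j$, then $M'$ is the direct sum of the submodules $G_j\oplus A_1G_j$. Each of these is a shift of a module of the kind already treated. As $P^A_M-tP^A_{M'}$ is a constant, the proof is complete.
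\end{proof}

\subsection{Reduction to the Lie superalgebra}\label{subsec:golod}

A general set $X$ of $s$ points in $\PP^n$ satisfies
\begin{equation}\label{eqn:hf}
\dim (R_X)_j=\min\left\{s,\binom{n+j}{n}\right\}\qquad\text{for all }j\geq 0 .
\end{equation}

\begin{prop}\label{prop:reduction}
Let $X$ be a set of $s\ge n+1$ points satisfying \eqref{eqn:hf}. Suppose that $L(X)$ is finite dimensional. Then the conclusion of Theorem \ref{thm:main} holds for $R_X$.
\end{prop}

\begin{proof}
Take a linear form $\ell$ which vanishes at no point of $X$, and let $A=R_X/\ell R_X$. The first syzygy $M'$ of a finitely generated graded $R_X$-module is a submodule of a free module. So $\ell$ is a nonzerodivisor on $M'$, and $P^{R_X}_{M'}=P^A_{M'/\ell M'}$. It is therefore enough to find a common denominator for graded $A$-modules.

Let $k\ge2$ be the least integer with $\binom{n+k}{n}>s$. By \eqref{eqn:hf}, the algebra $A$ is the quotient of a polynomial ring in $n$ variables by an ideal with no elements of degree less than $k$, and $A_{k+1}=0$.

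If $k=2$, then $L(A)$ is finite dimensional by \eqref{eqn:samedims}, and Proposition \ref{prop:short} applies.

If $k\ge3$, that is, if $s\ge\binom{n+2}{2}$, consider the Koszul complex of $A$ on the $n$ variables. Its homology in positive degrees is represented by cycles with coefficients in $\m^{k-1}$. The product of any two such cycles is zero, because $2k-2\ge k+1$. Hence $A$ is a Golod ring \cite[Section 5.2]{Av}. Over a Golod ring, all finitely generated modules have rational Poincar\'e series with a common denominator of constant term $1$, by a theorem of Ghione and Gulliksen \cite{GG}; see \cite[Section 5.3]{Av}.
\end{proof}

\section{Lie superalgebras which are sums of two centralizers}

In this section, $L$ is a Lie superalgebra generated by the finite dimensional space $L_1$. In particular, $L_{i+1}=[L_1,L_i]$ for all $i$. We write $u\cdot x$ for the adjoint action of $u\in U(L)$ on $x\in L$.

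\begin{prop}\label{prop:criterion}
Let $a,b\in L$ be homogeneous elements, and let $A,B\subset L$ be graded subalgebras, such that
\[
L=A+B,\qquad [A,a]=0,\qquad [B,b]=0,\qquad [a,b]=0 .
\]
If $L/(a)$ and $L/(b)$ are finite dimensional, then so is $L$.
\end{prop}

The first step of the proof is a commutator argument of the kind used for products of groups since It\^o \cite{It}.

\begin{proof}
Choose a homogeneous basis of $A$, and extend it to a basis of $L$ by homogeneous elements of $B$. The Poincar\'e--Birkhoff--Witt theorem then gives
\begin{equation}\label{eqn:factor}
U(L)=U(A)\,U(B)=U(B)\,U(A).
\end{equation}
Put $I=(a)$ and $J=(b)$. Since $[A,a]=0$, we have $I=U(L)\cdot a=U(B)\cdot a$. The operator $\ad b$ commutes up to sign with $\ad x$ for each homogeneous $x\in B$, and it annihilates $a$. Hence $[b,I]=0$. The centralizer of the ideal $I$ is again an ideal, so
\begin{equation}\label{eqn:commute}
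[I,J]=0 .
\end{equation}

Let $M=I\cap J$ and $\mathfrak n=L/M$. By hypothesis, $\mathfrak n$ is finite dimensional. So $M$ contains $L_i$ for all $i\geq c$, for some $c$, and $M$ is generated as an $L$-module by its part of degree at most $c$. By \eqref{eqn:commute}, $M$ acts trivially on both $I$ and $J$. Thus $I$ and $J$ are $U(\mathfrak n)$-modules.

We claim that every element of $I$ lies in a finite dimensional $A$-submodule. Let $F_j\subset U(\mathfrak n)$ be the span of the products of at most $j$ elements of $\mathfrak n$. It is finite dimensional, and it is stable under the supercommutator with any element of $\mathfrak n$. For $x\in A$ and $u\in F_j$, the relation $x\cdot a=0$ gives
\[
x\cdot(u\cdot a)=[x,u]\cdot a\ \in\ F_j\cdot a .
\]
Hence the spaces $F_j\cdot a$ are finite dimensional $A$-submodules, and their union is $I$. This proves the claim. In the same way, every element of $J$ lies in a finite dimensional $B$-submodule.

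Now let $m\in M$. As $m\in J$, the space $U(B)\cdot m$ is finite dimensional. It is contained in $M\subset I$, so $U(A)\,U(B)\cdot m$ is finite dimensional too. By \eqref{eqn:factor}, the latter is the $L$-submodule generated by $m$. Since $M$ is finitely generated, it is finite dimensional, and therefore so is $L$.
\end{proof}

\section{Degenerations of points}

We now prove Theorem \ref{thm:lieintro}. Throughout this section $N=\dim V=n+1\geq 2$, and
\[
s_N=\left\lfloor \frac{N^2}{4}\right\rfloor+N-1
\]
is the right hand side of \eqref{eqn:bound}. Note that
\begin{equation}\label{eqn:increment}
s_N-s_{N-1}=\lfloor N/2\rfloor+1 .
\end{equation}

\subsection{Points and tangent vectors}

Fix $k\ge1$. The degree $k$ part of the ideal $(\bq)\subset\F(V)$ is the image of a linear map which depends polynomially on $\bq$. Therefore each of the following conditions is Zariski open.
\begin{enumerate}
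\item[(O1)] $L(V,\bq)_k=0$, as a condition on $\bq$.
\item[(O2)] $L(V,\bq)_k=A_k+B_k$, where $A$ and $B$ are the subalgebras generated by two lists of vectors of $V$, as a condition on $\bq$ and these vectors.
\end{enumerate}
Indeed, both say that a certain matrix with polynomial entries has rank $\dim\F(V)_k$. The algebra $L(V,\bq)$ is finite dimensional if and only if (O1) holds for some $k$. So finite dimensionality is an open condition as well.

\begin{defn}
A \emph{configuration} in $V$ is a finite list $\bq$ of elements of $S^2V$ in which each entry is of one of two kinds:
\begin{itemize}
\item a \emph{point} $[p,p]$, with $p\in V$;
\item a \emph{tangent vector} $[p,v]$ \emph{at} $p$ \emph{with direction} $v$, where $v\in V$ and the point $[p,p]$ is another entry of the list.
\end{itemize}
Repetitions and zero vectors are allowed.
\end{defn}

To \emph{separate} a tangent vector $[p,v]$ means to replace it by the point $[p+\epsilon v,p+\epsilon v]$, with $\epsilon\ne0$. This does not change the length of the list.

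\begin{lemma}\label{lem:separate}
Let $\bq$ be a configuration, and separate any chosen subset of its tangent vectors, using the same $\epsilon$ for all of them. If $\bq$ satisfies {\rm(O1)} or {\rm(O2)} for a given $k$, then so does the new configuration, for all but finitely many $\epsilon$. In particular, separation with a suitable $\epsilon$ preserves finite dimensionality.
\end{lemma}

\begin{proof}
We have
\[
\frac{[p+\epsilon v,p+\epsilon v]-[p,p]}{2\epsilon}=[p,v]+\frac{\epsilon}{2}[v,v],
\]
and $[p,p]$ stays in the list. Thus the new configuration has the same span as the list obtained from $\bq$ by replacing each chosen $[p,v]$ with $[p,v]+\frac\epsilon2[v,v]$. This list depends polynomially on $\epsilon$ and equals $\bq$ at $\epsilon=0$. The lemma follows from openness.
\end{proof}

\subsection{A family of configurations with two centers of projection}

Put
\[
\alpha_N=\left\lfloor\frac{N-1}{2}\right\rfloor,\qquad \beta_N=\left\lfloor\frac N2\right\rfloor-1,\qquad f_N=(\alpha_N+1)\beta_N .
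\]
We drop the index when it is $N$. These numbers satisfy
\begin{equation}\label{eqn:numerics}
\begin{gathered}
\alpha+\beta=N-2,\qquad (\alpha+1)(\beta+1)=\lfloor N^2/4\rfloor,\\
\alpha_N\le\alpha_{N-1}+1,\qquad \beta_N\le\beta_{N-1}+1 .
\end{gathered}
\end{equation}

Fix linearly independent vectors $a,b\in V$. To a parameter
\[
\xi=(u_1,\dots,u_\alpha;\ v_1,\dots,v_\beta;\ p_1,\dots,p_f)\in V^{\alpha+\beta+f}
\]
we attach the configuration $\bq(\xi)$ with entries
\begin{equation}\label{eqn:family}
[b,b],\quad [b,a],\quad [b,v_i],\quad [u_j,u_j],\quad [u_j,a],\quad [p_l,p_l],
\end{equation}
where $1\le i\le\beta$, $1\le j\le\alpha$ and $1\le l\le f$. It has $\beta+1$ tangent vectors at the point $b$, and $\alpha+1$ points, namely $b$ and the $u_j$, which carry a tangent vector with direction $a$. Its length is
\[
2+\beta+2\alpha+f=(\alpha+1)(\beta+1)+(\alpha+\beta+1)=s_N .
\]

\begin{prop}\label{prop:family}
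For every $N\ge2$, there is a parameter $\xi$ such that $L(V,\bq(\xi))$ is finite dimensional.
\end{prop}

\begin{proof}
The statement does not depend on the choice of the independent pair $(a,b)$, since $GL(V)$ acts transitively on such pairs. We use induction on $N$.

For $N=2$, we have $\alpha=\beta=f=0$ and the relations are $[b,b]=[b,a]=0$. The algebra is spanned by $a$, $b$ and $[a,a]$.

Let $N\ge3$, and write $L=L(V,\bq(\xi))$. Let $A\subset L$ be the subalgebra generated by $b,u_1,\dots,u_\alpha$, and let $B\subset L$ be the one generated by $a,v_1,\dots,v_\beta$. By \eqref{eqn:family},
\begin{equation}\label{eqn:centralize}
[A,a]=0,\qquad[B,b]=0,\qquad[a,b]=0
\end{equation}
for every $\xi$. We check the other hypotheses of Proposition \ref{prop:criterion} in turn.

\smallskip
\emph{Step 1. For each $k$, we have $L_k=A_k+B_k$ for general $\xi$.}

By (O2), it suffices to find one such $\xi$. Choose the $u_j$ and $v_i$ so that together with $a,b$ they form a basis of $V$. This is possible by \eqref{eqn:numerics}. Since $f\ge\alpha\beta$, we may form a configuration $\bq_0$ from \eqref{eqn:family} by putting the tangent vectors $[u_j,v_i]$ in place of $\alpha\beta$ of the points $[p_l,p_l]$. The other $p_l$ are arbitrary. In $L(V,\bq_0)$, each of $b,u_1,\dots,u_\alpha$ commutes with each of $a,v_1,\dots,v_\beta$. So the two subalgebras they generate commute, and their sum is a subalgebra containing $V$. Thus $\bq_0$ satisfies (O2). Separating the tangent vectors $[u_j,v_i]$ produces a configuration of the form $\bq(\xi)$, and Lemma \ref{lem:separate} gives the claim.

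\smallskip
\emph{Step 2. The algebra $L/(a)$ is finite dimensional for general $\xi$.}

Let $V'=V/\C a$, and denote images in $V'$ by a bar. Then $L/(a)$ is defined by the configuration
\begin{equation}\label{eqn:proja}
[\bar b,\bar b],\quad[\bar b,\bar v_i],\quad[\bar u_j,\bar u_j],\quad[\bar p_l,\bar p_l]
\end{equation}
in $V'$. It consists of the point $\bar b$, of $\beta$ tangent vectors at $\bar b$, and of further points. Its length is $s_N-(\alpha+1)$, which is at least $s_{N-1}$ by \eqref{eqn:increment}. The vectors $\bar u_j,\bar v_i,\bar p_l$ take arbitrary values in $V'$ as $\xi$ varies. By openness, it is enough to exhibit one configuration of the shape \eqref{eqn:proja} whose algebra is finite dimensional.

Apply the induction hypothesis to $V'$ and a pair $(a',b')$ with $b'=\bar b$. We obtain a configuration of length $s_{N-1}$ with finite dimensional algebra, which has $\beta_{N-1}+1\ge\beta$ tangent vectors at $\bar b$. Keep $\beta$ of these and separate all other tangent vectors. By Lemma \ref{lem:separate}, the algebra remains finite dimensional for a suitable $\epsilon$. After adding arbitrary points to reach the length $s_N-(\alpha+1)$, we have a configuration of the shape \eqref{eqn:proja}. Adding points only replaces the algebra by a quotient.

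\smallskip
\emph{Step 3. The algebra $L/(b)$ is finite dimensional for general $\xi$.}

Now let $V'=V/\C b$. The algebra $L/(b)$ is defined by
\begin{equation}\label{eqn:projb}
[\bar u_j,\bar u_j],\quad[\bar u_j,\bar a],\quad[\bar p_l,\bar p_l].
\end{equation}
This configuration consists of $\alpha$ points carrying a tangent vector with direction $\bar a$, and of further points. Its length is $s_N-(\beta+2)=s_{N-1}$. As before, one example of this shape suffices.

Apply the induction hypothesis to $V'$ and a pair $(a',b')$ with $a'=\bar a$. In the resulting configuration, $\alpha_{N-1}+1\ge\alpha$ points carry a tangent vector with direction $\bar a$. Keep $\alpha$ of these tangent vectors and separate all the others. The result has the shape \eqref{eqn:projb}, and its algebra is finite dimensional for a suitable $\epsilon$.

\smallskip
Steps 1--3 provide countably many nonempty Zariski open subsets of the complex affine space $V^{\alpha+\beta+f}$. Their intersection is nonempty. For $\xi$ in the intersection, $L=A+B$ and both $L/(a)$ and $L/(b)$ are finite dimensional. By \eqref{eqn:centralize} and Proposition \ref{prop:criterion}, $L$ is finite dimensional.
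\end{proof}

\subsection{Proof of the main theorems}

\begin{thm}\label{thm:finite}
If $X$ is a general set of $s\ge s_{n+1}$ points in $\PP^n$, then $L(X)$ is finite dimensional.
\end{thm}

\begin{proof}
Take a configuration as in Proposition \ref{prop:family}, separate all of its tangent vectors, and add $s-s_N$ arbitrary points. By Lemma \ref{lem:separate}, the set of $(p_1,\dots,p_s)\in V^s$ for which the algebra \eqref{eqn:LX} is finite dimensional is nonempty. This set is Zariski open, and it is invariant under rescaling the $p_i$.
\end{proof}

This is Theorem \ref{thm:lieintro}. Since $s_{n+1}\ge n+1$, Theorem \ref{thm:main} follows from it and Proposition \ref{prop:reduction}. Corollary \ref{cor:window} follows from Theorem \ref{thm:main} and the Koszul property for $s\le1+n+n^2/4$ proved in \cite{CTV}.

\begin{remark}\label{rmk:formula}
Suppose that $s_{n+1}\le s<\binom{n+2}{2}$, and put $q=s-n-1$. By (iii), \eqref{eqn:samedims} and Proposition \ref{prop:short},
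\[
P^{R_X}_\C(t)=\frac{t(1+t)E(t)}{(1+t)D(t)-(1-nt+qt^2)E(t)} .
\]
Here $D$ and $E$ are the finite products in \eqref{eqn:pbw}, with $e_1=n$ and $e_i=\dim L(X)_i$ for $i\ge2$. Only finitely many $e_i$ are involved, and each of them is upper semicontinuous in $X$. So the whole Poincar\'e series is constant on a nonempty Zariski open set of configurations.
\end{remark}

The following lower bound shows that \eqref{eqn:bound} cannot be improved by more than $n/2$ in Theorem \ref{thm:finite}.

\begin{prop}\label{prop:lower}
If $n\ge3$ and $s\le1+n+n^2/4$, then $L(X)$ is infinite dimensional for every set $X$ of $s$ points in $\PP^n$.
\end{prop}

\begin{proof}
Adding points replaces $L(X)$ by a quotient, so we may assume $s=1+n+\lfloor n^2/4\rfloor$. As finite dimensionality is open, we may also take $X$ to be very general. Then $R_X$ is Koszul by \cite{CTV}, and
\[
H_{R_X^!}(t)=\frac1{H_{R_X}(-t)}=\frac{1+t}{(1-\lfloor n/2\rfloor t)(1-\lceil n/2\rceil t)} .
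\]
This function has a pole at $1/\lceil n/2\rceil<1$. If $L(X)$ were finite dimensional, all poles would lie on the unit circle by \eqref{eqn:pbw}.
\end{proof}

\section{Examples}

We illustrate the construction in the first nontrivial case, and then compare the ranges of $s$ numerically.

\begin{example}
Let $N=3$. Then $\alpha=1$ and $\beta=f=0$, so \eqref{eqn:family} consists of the four relations
\[
[b,b]=[b,a]=[u,u]=[u,a]=0 .
\]
Geometrically, these are two points of the plane with tangent vectors pointing towards $a$. The algebra is the product of $A=\langle b,u,[b,u]\rangle$ and $B=\langle a,[a,a]\rangle$. Separating the tangent vectors gives four points, which are cut out by two conics. For their Artinian reduction, $n=2$, $q=1$ and $e_1=e_2=2$. Formula \eqref{eqn:d} gives $d=(1-t^2)^2$, and Remark \ref{rmk:formula} recovers the Poincar\'e series $(1+t)^3/(1-t^2)^2$ of this complete intersection.
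\end{example}

\begin{example}
The table lists, for several $n$, the largest $s$ in the Koszul range, the bound \eqref{eqn:bound}, and the number $\binom{n+2}{2}$ from which the Golod argument of \ref{subsec:golod} applies.
\[
\begin{array}{c|cccccccc}
n&3&4&5&6&7&8&10&20\\ \hline
1+n+\lfloor n^2/4\rfloor&6&9&12&16&20&25&36&121\\
n+\lfloor (n+1)^2/4\rfloor&7&10&14&18&23&28&40&130\\
\binom{n+2}{2}&10&15&21&28&36&45&66&231
\end{array}
\]
For instance, in $\PP^{20}$ there are $109$ values of $s$ strictly between the first and the third of these numbers, and Theorem \ref{thm:main} settles $101$ of them. The first cases which it leaves undecided are $13$ points in $\PP^5$ and $17$ points in $\PP^6$.
\end{example}

The origin of the interval \eqref{eqn:window} can be read off from \eqref{eqn:increment}. In passing from $N-1$ to $N$, the Koszul bound increases by $\lceil N/2\rceil$, while our bound increases by $\lfloor N/2\rfloor+1$. The two agree when $N$ is odd. When $N$ is even, the projection from $b$ in Step 3 loses one relation more than the Koszul bound allows.

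\begin{thebibliography}{CTV}

\bibitem[An]{An} D.~J. Anick, \emph{A counterexample to a conjecture of Serre}, Ann. of Math. (2) \textbf{115} (1982), 1--33.

\bibitem[Av]{Av} L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math., vol. 166, Birkh\"auser, 1998, pp. 1--118.

\bibitem[CTV]{CTV} A.~Conca, N.~V. Trung and G.~Valla, \emph{Koszul property for points in projective spaces}, Math. Scand. \textbf{89} (2001), 201--216.

\bibitem[FL]{FL} R.~Fr\"oberg and C.~L\"ofwall, \emph{Koszul homology and Lie algebras with application to generic forms and points}, Homology Homotopy Appl. \textbf{4} (2002), no.~2, 227--258.

\bibitem[GG]{GG} F.~Ghione and T.~H. Gulliksen, \emph{Some reduction formulas for the Poincar\'e series of modules}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) \textbf{58} (1975), 82--91.

\bibitem[IS]{IS} N.~Iyudu and S.~Shkarin, \emph{Finite dimensional semigroup quadratic algebras with the minimal number of relations}, Monatsh. Math. \textbf{168} (2012), 239--252.

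\bibitem[It]{It} N.~It\^o, \emph{\"Uber das Produkt von zwei abelschen Gruppen}, Math. Z. \textbf{62} (1955), 400--401.

\bibitem[KSV]{KSV} A.~R. Kustin, L.~M. \c{S}ega and A.~Vraciu, \emph{Poincar\'e series of compressed local Artinian rings with odd top socle degree}, J. Algebra \textbf{505} (2018), 383--419.

\bibitem[L\"o]{Lo} C.~L\"ofwall, \emph{On the subalgebra generated by the one-dimensional elements in the Yoneda Ext-algebra}, Algebra, algebraic topology and their interactions, Lecture Notes in Math., vol. 1183, Springer, 1986, pp. 291--338.

\bibitem[PP]{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series, vol. 37, Amer. Math. Soc., 2005.

\bibitem[RS]{RS} M.~E. Rossi and L.~M. \c{S}ega, \emph{Poincar\'e series of modules over compressed Gorenstein local rings}, Adv. Math. \textbf{259} (2014), 421--447.

\bibitem[Wi]{Wi} J.~Wisliceny, \emph{Zur Darstellung von pro-$p$-Gruppen und Lieschen Algebren durch Erzeugende und Relationen}, Math. Nachr. \textbf{102} (1981), 57--78.

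\end{thebibliography}

\end{document}
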